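\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\TCone}{\mathsf{FO(TC^1)}}
\newcommand{\TCall}{\mathsf{FO(TC)}}
\newcommand{\WMSO}{\mathsf{WMSO}}
\newcommand{\muc}{\mu_c\mathsf{ML}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\entry}{\mathrm{entry}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\D}{\mathcal{D}}

\title{Transitive Closure and Bisimulation}
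\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Propositional dynamic logic, $\PDL$, adds iteration to modal logic, and monadic
transitive closure logic, $\TCone$, adds iteration to first-order logic. We show
that $\PDL$ is the bisimulation-invariant fragment of $\TCone$. The corresponding
statement over trees is false, so the usual passage to tree unfoldings cannot
prove it. We work with finite partial unfoldings, truncated according to their
Strahler number. The argument yields a decidable dichotomy: every formula of the
continuous $\mu$-calculus is either equivalent to a $\PDL$-formula, or defines a
property that is $\mathsf{P}$-complete and lies outside transitive closure logic
of any arity.
\end{abstract}

\maketitle

\section{Introduction}

Many modal logics can be described as the part of a classical logic that respects
bisimulation. The model for such results is van Benthem's theorem, which relates
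basic modal logic to first-order logic~\cite{vB83}. Janin and Walukiewicz obtained
the $\mu$-calculus from monadic second-order logic~\cite{JW}, and their theorem is
now known to hold over finite structures too~\cite{CDK}. Carreiro, Facchini, Venema
and Zanasi obtained the continuous $\mu$-calculus $\muc$ from weak monadic
second-order logic, $\WMSO$~\cite{CFVZ}. For a recent survey see~\cite{Otto}.

For propositional dynamic logic there is an evident candidate. The standard
translation turns the Kleene star into the transitive closure of a definable binary
relation, and so places $\PDL$ inside $\TCone$. Does it reach every
bisimulation-invariant property of $\TCone$?

The closest earlier result is due to Carreiro, who characterised $\PDL$ as the
bisimulation-invariant fragment of weak chain logic~\cite{Ca}. His technical
report~\cite{CaTR} also announces the characterisation for $\TCone$, by way of
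automata that are to capture both logics over trees. That route is closed, however.
Over trees, $\TCone$ can carry out a depth-first search (cf.~\cite{tCS}), and this
lets it define bisimulation-invariant properties outside $\PDL$
(Example~\ref{ex:trees}). A proof has to use structures in which worlds have several
predecessors. We know of no earlier proof, and we give one here.

\begin{theorem}[characterisation]\label{thm:main}
A formula $\phi(x)\in\TCone$ is invariant under bisimulation if and only if it is
equivalent to a formula of $\PDL$.
\end{theorem}

Transitive closures may be nested, may be negated, and may have parameters. The
theorem follows from a stronger one, which locates $\PDL$ within $\muc$.

\begin{theorem}[dichotomy]\label{thm:dich}
For a sentence $\phi\in\muc$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is equivalent to a formula of $\PDL$;
\item[(ii)] over finite structures, $\phi$ is equivalent to a formula of transitive
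closure logic $\TCall$, of any arity.
\end{enumerate}
If these conditions fail, then evaluating $\phi$ in finite structures is
$\mathsf{P}$-complete.
\end{theorem}

We also show that condition~(i) is decidable, and that the operations of $\TCone$
which are safe for bisimulation are exactly the programs of $\PDL$.

The method has a parallel in Ciardelli and Otto's treatment of inquisitive modal
logic~\cite{CO}. There, as here, compactness is unavailable. They replace it by an
\emph{upgrading}: a structure is partially unfolded, the unfolding is truncated at a
finite depth, and first-order locality shows that an invariant formula does not
notice the truncation. We too truncate partial unfoldings. Since $\PDL$
follows paths of any length, we truncate according to Strahler number instead of
depth. In place of locality we use the fact, which goes back to Immerman~\cite{Im},
that transitive closure logic cannot evaluate path systems.

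For negation-free recursive queries, Lutz and Sabellek showed that witnesses with
unbounded branching can be made to simulate path systems~\cite{LS}. Our
Lemma~\ref{lem:switch} is a variant of their idea. Most of the work below is caused
by negation, which allows a formula to react to the worlds that such a simulation
adds.

\section{Dynamic logic and transitive closure}

\subsection{The logics}

A Kripke structure is a triple $\M=(W,R,\ell)$, where $R\subseteq W\times W$ and
$\ell(w)$ is the set of atoms true at $w$. The set of atoms is finite. We use a
single accessibility relation until Corollary~\ref{cor:multi}. The formulae and
programs of $\PDL$ are given by
\[
\phi::=p\mid\neg\phi\mid\phi\vee\phi\mid\langle\pi\rangle\phi,
\qquad
\pi::=R\mid\phi?\mid\pi;\pi\mid\pi\cup\pi\mid\pi^*,
\]
with their usual semantics~\cite{HKT}. We write $\Diamond$ for $\langle R\rangle$.
By Kleene's theorem, any finite automaton whose transitions are $R$-steps and tests
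is equivalent to a program.

The logic $\TCall$ extends first-order logic by formulae
$[\mathrm{TC}_{\bar x,\bar y}\,\psi](\bar s,\bar t)$, which say that $(\bar s,\bar t)$
lies in the reflexive transitive closure of the relation defined by $\psi$. The
formula $\psi$ may have further free variables. In $\TCone$ the tuples have length
one. In $\WMSO$, set quantifiers range over finite sets.

\begin{observation}\label{obs:wmso}
Every formula of $\TCone$ is equivalent to a formula of $\WMSO$.
\end{observation}

Indeed, $[\mathrm{TC}_{x,y}\,\psi](s,t)$ says that there is a finite set $X\ni s$
such that $t$ belongs to every $Y\subseteq X$ that contains $s$ and is closed under
$\psi$-steps within $X$.

The sentences of $\muc$ are generated from the atoms by $\neg$, $\vee$, $\Diamond$
and the following rule: $\mu X.\psi$ is a sentence if it has no free variables and
$\psi$ is built from variables and sentences by $\wedge$, $\vee$, $\Diamond$
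and~$\mu$. We rely on two published results.

\begin{fact}[\cite{CFVZ}]\label{fact:cfvz}
Over the class of all pointed Kripke structures, every bisimulation-invariant
formula of $\WMSO$ is equivalent to a sentence of $\muc$.
\end{fact}

\begin{fact}[\cite{Ko}]\label{fact:fmp}
The modal $\mu$-calculus has the finite model property. In particular, a sentence of
$\muc$ and a formula of $\PDL$ that agree on finite structures are equivalent.
\end{fact}

\subsection{Stratified systems}

It is convenient to present $\muc$ in equational form. Let $Q$ be a finite set of
\emph{facts}, partitioned into \emph{strata} $Q_1,\dots,Q_m$. An \emph{assignment}
on a set $A$ is a map $f\colon A\to\wp(Q)$. We write $f_j$, $f_{<j}$ and $f_{\le j}$
for its pointwise intersections with $Q_j$, with $\bigcup_{l<j}Q_l$ and with
$\bigcup_{l\le j}Q_l$. Inclusions and unions of assignments are pointwise. The same
notation applies to tuples of assignments and to subsets of $Q$.

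An operator $\Psi$ on assignments is \emph{stratified} if, for each $j$, the value
$\Psi(f)_j$ depends only on $f_{\le j}$ and is monotone in $f_j$ when $f_{<j}$ is
fixed. Compositions and unions of stratified operators are stratified. The
\emph{canonical solution} of an equation $f=\Psi(f)$ is defined one stratum at a
time: $f_j$ is the least fixed point of $g\mapsto\Psi(f_{<j}\cup g)_j$.

\begin{definition}[stratified systems]
A \emph{stratified system} consists of a set $Q$ as above, a fact $q_0\in Q$, and a
stratified map $\delta(a,\cdot)\colon\wp(Q)\to\wp(Q)$ for each set $a$ of atoms. In a
Kripke structure, the \emph{type} assignment $\tp$ is the canonical solution of
\[
f(v)=\delta\Bigl(\ell(v),\bigcup_{vRw}f(w)\Bigr)\qquad(v\in W).
\]
The system \emph{defines} the property $q_0\in\tp(v)$.
\end{definition}

The type of a world depends only on the substructure that it generates.

\begin{lemma}\label{lem:system}
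Every sentence of $\muc$ is defined by a stratified system.
\end{lemma}

\begin{proof}
We follow the generation of the sentence, adding strata on top of those already
constructed. An atom, a negation, a disjunction or a diamond of earlier sentences
needs a stratum with one fact, which is computed from the label and the lower
strata.

For $\mu X.\psi$, take one fact for each node of the syntax tree, with earlier
sentences treated as leaves. The new part of $\delta(a,Y)$ is the least set $Z$
satisfying the following conditions. An earlier sentence is in $Z$ if its fact is in
the lower part of $\delta(a,Y)$. The set $Z$ is closed under the introduction of
$\wedge$ and $\vee$. It contains $\Diamond\chi$ if $\chi\in Y$, it contains
$\mu X'.\chi$ if $\chi\in Z$, and it contains a variable if it contains the binder of
that variable. The least solution gives the intended semantics, since nested least
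fixed points can be computed simultaneously.
\end{proof}

\section{Path systems}

\subsection{A limitation of transitive closure}

A \emph{path system} is a finite structure $\G=(G,A,T)$ with a set $A\subseteq G$ of
\emph{axioms} and a set $T\subseteq G^3$ of \emph{rules}. The rule $(g,g',g'')$ has
conclusion $g$ and premises $g',g''$. The \emph{derivable} elements form the least
superset of $A$ that is closed under the rules. We always require path systems to be
\emph{acyclic}, in the sense that the graph leading from conclusions to premises has
no cycle.

The next lemma is essentially due to Immerman~\cite{Im}. We include a proof of the
form that we need.

\begin{lemma}\label{lem:ps}
No formula of $\TCall$ defines the derivable elements in all path systems.
\end{lemma}

\begin{proof}
By the usual halving of paths, each formula of $\TCall$ is equivalent, on structures
of size at most $N$, to a first-order formula with $k$ variables and quantifier rank
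$O(\log N)$, where $k$ does not depend on $N$. So it suffices to find, for fixed $k$
and growing $h$, a path system of size $O(h^3)$ with a derivable and an underivable
element from which the second player survives $\Omega(h)$ rounds of the $k$-pebble
game~\cite{EF}.

Choose a prime $p$ with $h<p\le2h$. Let $Z$ be the set of polynomials
$x^a(1+x)^b\in\mathbb{F}_p[x]$ with $a+b\le h$, and call $b$ the \emph{height}. Each
$z\in Z$ of positive height is the sum of $z'=z/(1+x)$ and $z''=xz'$, both in $Z$.
Put $G=Z\times\mathbb{F}_p$. The axioms are the pairs $(z,0)$ with $z$ of height
zero, and the rules are the triples
\[
\bigl((z,c'+c''),\,(z',c'),\,(z'',c'')\bigr).
\]
Exactly the pairs $(z,0)$ are derivable.

We claim that, in a minimal linearly dependent subset of $Z$ with at most $k$
elements, heights differ by at most a constant $C=C(k)\ge1$. Write the dependency as
$\sum_{l\le r}c_lz_l=0$, with heights $b_1\le\dots\le b_r$. For $i<r$ consider
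\[
s=(1+x)^{-b_1}\sum_{l\le i}c_lz_l .
\]
This polynomial is non-zero by minimality, has degree below $p$, and has at most
$N_i=k(b_i-b_1+1)$ monomials. It is divisible by $(1+x)^{b_{i+1}-b_1}$. But it is not
divisible by $(1+x)^{N_i}$ (Haj\'os's lemma). Otherwise, writing $s=\sum_a d_ax^a$
and applying $(x\frac{d}{dx})^l$, we would get $\sum_a d_a(-1)^aa^l=0$ for all
$l<N_i$, and this Vandermonde system has only the trivial solution. Hence
$b_{i+1}-b_1<k(b_i-b_1+1)$, and the claim follows.

The game is played on two copies of $\G$, starting from $((1+x)^h,0)$ and
$((1+x)^h,1)$. The second player maintains the following condition for some $H\ge0$:
\begin{quote}
there is a linear functional $\lambda$ on $\mathbb{F}_p[x]$ such that each pebbled
pair has the form $(z,c)$, $(z,c+\lambda(z))$, and $\lambda(z)=0$ for each pebbled
$z$ of height at most $H$.
\end{quote}
Such a position is a partial isomorphism. Initially the condition holds with $H=h-1$.

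Suppose that the first player lifts a pebble, which leaves a set $S$ of fewer than
$k$ pebbled polynomials, and then plays over $z$. If $z$ is outside the span of $S$,
change $\lambda$ so that $\lambda(z)=0$, keeping its values on $S$. Otherwise keep
$\lambda$. In the latter case, if $z\notin S$ has height at most $H-C$, then by the
claim $z$ is a linear combination of members of $S$ of height at most $H$, so that
$\lambda(z)=0$. Responding according to $\lambda$ therefore restores the condition
with $H-C$ in place of $H$. This works for $\lfloor(h-1)/C\rfloor$ rounds.
\end{proof}

\begin{definition}[hard properties]
A property of pointed Kripke structures is \emph{hard} if there is a first-order
interpretation of finite pointed Kripke structures in pointed path systems $\G,g$
such that either the property or its complement holds of the image precisely when $g$
is derivable.
\end{definition}

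The universe of an interpreted structure may be a finite disjoint union of definable
sets of tuples. The logic $\TCall$ is closed under such interpretations, and
derivability is $\mathsf{P}$-hard, since it includes the monotone circuit value
problem~\cite{Go}. This gives the following.

\begin{corollary}\label{cor:hard}
A hard property is $\mathsf{P}$-hard, and it is not definable in $\TCall$ over finite
structures. In particular, it is not definable in $\PDL$.
\end{corollary}

\subsection{Why trees do not suffice}

\begin{example}\label{ex:trees}
Consider
\[
\phi=\mu X.\,\bigl(a\vee\Diamond(\Diamond(l\wedge X)\wedge\Diamond(\neg l\wedge X))\bigr).
\]
This property is hard. Take the worlds $(G\times\{0,1\})\cup T$. Give each rule
$(g,g',g'')$ the predecessors $(g,0),(g,1)$ and the successors $(g',0),(g'',1)$. Let
$a$ hold on $A\times\{0,1\}$ and $l$ on $G\times\{0\}$. Then $\phi$ holds at $(g,0)$
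just if $g$ is derivable.

Over trees, however, $\phi$ is definable in $\TCone$ by means of a walk with two
states, $\downarrow$ and $\uparrow$. In state $\downarrow$ the walk may switch to
$\uparrow$ if $a$ holds, or move to a grandchild satisfying $l$. In state $\uparrow$
it moves from an $l$-node to a $\neg l$-sibling and switches to $\downarrow$, or it
moves from a $\neg l$-node to its grandparent. Then $\phi$ holds at $v$ if and only
if the walk can get from $(v,\downarrow)$ to $(v,\uparrow)$, and Kleene's theorem
expresses this in $\TCone$. No $\PDL$-formula agrees with $\phi$ on all trees,
because by bisimulation invariance it would agree with $\phi$ everywhere.
\end{example}

\section{Partial unfoldings}

From now on we fix a stratified system and put $n=8^{|Q|}$. Until the end of
Section~\ref{sec:proofs}, the structure $\M=(W,R,\ell)$ is finite.

\subsection{Fragments}

A fragment is a piece of structure that imitates $\M$ locally. Its nodes will later
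receive further successors, whose contribution is represented for now by an
assignment on $W$.

\begin{definition}[fragments]
A \emph{fragment} over $\M$ is a finite acyclic directed graph in which every node
$u$ has a \emph{base world} $b(u)\in W$, such that for each edge $u\to u'$ the world
$b(u')$ has the same type as some successor of $b(u)$. For an assignment $f$ on $W$,
define recursively
\begin{equation}\label{eq:value}
[u]_f=\delta\Bigl(\ell(b(u)),\;\bigcup_{b(u)Rw}f(w)\;\cup\bigcup_{u\to u'}[u']_f\Bigr).
\end{equation}
For a set $X$ of nodes put $[X]_f=\bigcup_{u\in X}[u]_f$.
\end{definition}

These values are stratified functions of $f$. Induction along the edges shows the
following.

\begin{observation}\label{obs:agree}
Let $1\le j\le m+1$ and suppose that $f_{<j}=\tp_{<j}$. Then, below stratum $j$, the
second argument of $\delta$ in \eqref{eq:value} agrees with
$\bigcup_{b(u)Rw}\tp(w)$, and $[u]_f$ agrees with $\tp(b(u))$.
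\end{observation}

\begin{definition}[partial unfoldings]
A \emph{(partial) unfolding} of $v\in W$ is, inductively, a pair $t=(v,U)$, where $U$
is a finite, possibly empty, set of unfoldings of successors of $v$. The elements of
$U$ are the \emph{members} of $t$. We write
\begin{itemize}
\item $(v,U)\subseteq(v',U')$ if $v=v'$ and $U\subseteq U'$;
\item $(v,U)\preceq(v',U')$ if $v=v'$ and for each $u\in U$ there is $u'\in U'$ with
$u\preceq u'$.
\end{itemize}
\end{definition}

The relation $\preceq$ is a preorder that contains $\subseteq$. An unfolding and its
hereditary members form a fragment, in which $(v,U)$ has base world $v$ and an edge
to each of its members. So $[t]_f$ is defined.

\subsection{Truncation by Strahler number}

The \emph{Strahler number} of a finite tree is the least $k\ge0$ such that all its
immediate subtrees have Strahler number at most $k$, and at most one has Strahler
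number $k$. This applies to unfoldings, with members as immediate subtrees.

\begin{definition}[truncation]
An unfolding $t$ is \emph{thin} if $t\preceq t'$ for some unfolding $t'$ of Strahler
number at most $n$. The \emph{truncation operator} is the stratified operator
\[
\Phi(f)(v)=\bigcup\{[t]_f : t\text{ is a thin unfolding of }v\}.
\]
\end{definition}

A \emph{definable assignment} is a family of assignments $f$, one on each finite
structure, such that for each $Y\subseteq Q$ a single $\PDL$-formula expresses
$f(v)=Y$.

\begin{lemma}\label{lem:definable}
If $f$ is definable, then so is $\Phi(f)$.
\end{lemma}

\begin{proof}
Call $S(t)=\{[t']_f:t'\preceq t\}$ the \emph{profile} of $t$. There are finitely many
possible profiles, and
\[
S(v,U)=\Bigl\{\delta\Bigl(\ell(v),\bigcup_{vRw}f(w)\cup\bigcup\mathcal{Y}\Bigr):
\mathcal{Y}\subseteq\bigcup_{u\in U}S(u)\Bigr\}.
\]
So the profile of $(v,U)$ is computed from the set of profiles of its members and
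from $\PDL$-definable information about $v$.

We construct formulae $\chi_{k,S}$ saying that the current world has an unfolding with
profile $S$ and Strahler number at most $k$. Put $\chi_{-1,S}=\bot$. Such an unfolding
of $v$ exists if and only if there are a path $v=v_0R\cdots Rv_r$, profiles
$S=S_0,\dots,S_r$, and sets $\mathcal{S}_0,\dots,\mathcal{S}_r$ of profiles, such that
\begin{itemize}
\item $v_i$ satisfies $\Diamond\chi_{k-1,S'}$ for each $S'\in\mathcal{S}_i$;
\item $S_i$ is the profile computed at $v_i$ from $\mathcal{S}_i\cup\{S_{i+1}\}$ if
$i<r$, and from $\mathcal{S}_r$ if $i=r$.
\end{itemize}
A finite automaton with tests checks this, which gives $\chi_{k,S}$. Finally,
$q\in\Phi(f)(v)$ if and only if $v$ satisfies some $\chi_{n,S}$ with
$q\in\bigcup S$.
\end{proof}

\subsection{Saturated unfoldings}

We next show that an unfolding lost in the truncation can be switched on and off by a
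path system. In the presence of negation, a node that is switched off might still
contribute unwanted facts. We prevent this by a downward closure condition.

\begin{definition}[saturated unfoldings]
By recursion on depth, $t=(v,U)$ is \emph{saturated} if all its members are
saturated, and every saturated $u'\subseteq u\in U$ belongs to $U$. For saturated $t$
put
\[
\alpha_f(t)=\bigcup\{[t']_f: t'\subsetneq t,\ t'\text{ saturated}\}.
\]
The \emph{skeleton} of $t$ is the tree with root $t$ whose immediate subtrees are the
skeletons of the $\subseteq$-maximal members of $t$.
\end{definition}

Removing maximal members from a saturated unfolding leaves it saturated. The nodes of
a skeleton are occurrences of unfoldings, and we use the same letter for a node and
its unfolding.

\begin{lemma}[switching]\label{lem:switch}
Let $f$ be an assignment on $W$, and let $t$ be a saturated unfolding of $v$ that is
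not thin. There is a first-order interpretation that associates with each pointed
path system $\G,g_0$ a fragment over $\M$ and a set $X$ of its nodes, all with base
worlds of type $\tp(v)$, such that
\begin{enumerate}
\item[(i)] if $g_0$ is derivable, then $\alpha_f(t)\cup[X]_f=\alpha_f(t)\cup[t]_f$;
\item[(ii)] if $g_0$ is not derivable, then $[X]_f\subseteq\alpha_f(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the non-maximal members of $t$, hereditarily, to obtain $t^*$. Then
$t\preceq t^*$, and the Strahler number of $t^*$ is at most that of the skeleton of
$t$. So the skeleton has Strahler number greater than $n$. Colour each of its nodes
$z$ by
\[
\bigl(\tp(b(z)),\ [z]_f,\ \alpha_f(z)\bigr).
\]
There are at most $n$ colours.

In any tree with Strahler number at least $c\ge1$ and at most $c$ colours, some node
has two incomparable descendants of its own colour. To see this, take a lowest node of
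Strahler number at least $c$. It has two immediate subtrees of Strahler number $c-1$.
Either both contain its colour, or induction applies to one of them. So fix skeleton
nodes $r,x,y$ of the same colour, with $x$ and $y$ incomparable descendants of $r$.

\emph{The fragment.} Start with $t$ and its hereditary members. Let $Y$ consist of the
skeleton nodes on the paths from $r$ to $x$ and from $r$ to $y$, including $r$ and
excluding $x,y$. Add a node $(z,\rho)$ with base world $b(z)$ for each $z\in Y$ and
each rule $\rho$. For $g\in G$, let $\Out(g)$ consist of the nodes $(r,\rho)$ such that
$\rho$ has conclusion $g$, together with the unfolding $r$ itself if $g$ is an axiom.
For $\rho=(g,g',g'')$, the node $(z,\rho)$ has edges to the members of $z$, with these
exceptions:
\begin{itemize}
\item a skeleton child $z'\in Y$ of $z$ is replaced by $(z',\rho)$;
\item if $x$ is a skeleton child of $z$, it is replaced by all nodes of $\Out(g')$;
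\item if $y$ is a skeleton child of $z$, it is replaced by all nodes of $\Out(g'')$.
\end{itemize}
If $r$ is the root, put $X=\Out(g_0)$. Otherwise add in the same way one copy of the
path from the root to $r$, with $r$ replaced by $\Out(g_0)$, and let $X$ consist of the
copy of the root.

The result is acyclic because $\G$ is. It is a fragment because $b(r)$, $b(x)$ and
$b(y)$ have the same type. It consists of a fixed finite part and a fixed number of
copies of $T$, and its edges and the set $X$ are first-order definable in $\G,g_0$.

\emph{Its values.} Call a set $E$ of nodes \emph{on} for $z$ if
$\alpha_f(z)\cup[E]_f=\alpha_f(z)\cup[z]_f$, and \emph{off} for $z$ if
$[E]_f\subseteq\alpha_f(z)$. These notions are the same for $r$, $x$ and $y$.

Consider a copy of $z$ in which one or two distinct maximal members $z_i$ are replaced
by sets $E_i$, each designated as on or as off for $z_i$. The members that are not
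replaced include every saturated $z'\subsetneq z_i$, so they already contribute
$\alpha_f(z_i)$ to the union in~\eqref{eq:value}. Hence the copy has value $[z^-]_f$,
where $z^-$ is obtained from $z$ by removing those $z_i$ for which $E_i$ is designated
as off. If none is removed, then $z^-=z$ and the singleton of the copy is on for $z$.
Otherwise $z^-\subsetneq z$ is saturated, and the singleton is off for $z$.

A union of sets that are off is off, and this includes the empty union. A union of
sets that are on or off, at least one of them on, is on. By induction along $\G$ it
follows that $\Out(g)$ is on for $r$ if $g$ is derivable, and off for $r$ if it is
not. Continuing up the path to the root gives (i) and~(ii).
\end{proof}

\section{An upgrading argument}

We now cut $\M$ into thin unfoldings and reconnect the pieces in an arbitrary way that
respects types. Facts whose derivations branch heavily may be lost in the process, and
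facts of higher strata may then be lost or gained. We show that the property defined by
the system is unaffected, unless it is hard.

\begin{definition}[schemes]
A \emph{scheme} over $\M$ consists of a finite set $I$ of \emph{positions} and, for each
$i\in I$, a world $v_i$ and a type-preserving map $h_i\colon W\to I$. Here $h\colon W\to I$
is \emph{type-preserving} if $\tp(v_{h(w)})=\tp(w)$ for all $w$. The \emph{value} of the
scheme is the canonical solution $F\colon I\to\wp(Q)$ of
\begin{equation}\label{eq:scheme}
F(i)=\Phi(F\circ h_i)(v_i)\qquad(i\in I).
\end{equation}
\end{definition}

\begin{proposition}[upgrading]\label{prop:upgrade}
Suppose that the property defined by the system is not hard. Let $F^0$ be the value of a
scheme over $\M$, let $h\colon W\to I$ be type-preserving, and let $v\in W$. Then
\[
q_0\in\tp(v)\iff q_0\in\delta\Bigl(\ell(v),\bigcup_{vRw}F^0(h(w))\Bigr).
\]
\end{proposition}

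\begin{proof}
A \emph{realisation} $\N$ consists of a fragment $N_i$ for each position $i$, together
with a set $X_i\subseteq N_i$ of nodes whose base worlds have type $\tp(v_i)$. We view it
as a pointed Kripke structure. Its worlds are those of the disjoint union of the $N_i$,
together with a distinguished world $*$ with base world $v$. Each world carries the label
of its base world. Besides the edges of the fragments, there are edges
\begin{itemize}
\item from $u\in N_i$ to all nodes of $X_{h_i(w)}$, whenever $b(u)Rw$;
\item from $*$ to all nodes of $X_{h(w)}$, whenever $vRw$.
\end{itemize}

Put $\Psi^{\N}(F)(i)=[X_i]_{F\circ h_i}$, and let $F^{\N}$ be the canonical solution of
$F=\Psi^{\N}(F)$. The fragments are acyclic, so a solution of the type equations in $\N$
is determined, through~\eqref{eq:value}, by its unions over the sets $X_i$. In each
stratum, once the lower strata are fixed, this gives an order isomorphism between the
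solutions of the type equations and those of $F=\Psi^{\N}(F)$. Least solutions therefore
correspond, and the type of $*$ in $\N$ is
\begin{equation}\label{eq:root}
\delta\Bigl(\ell(v),\bigcup_{vRw}F^{\N}(h(w))\Bigr).
\end{equation}

Call $\N$ \emph{rich} if $\Psi^{\N}(F)(i)\supseteq\Phi(F\circ h_i)(v_i)$ for all $F$
and~$i$. There are only finitely many $F$, so a suitable finite set $X_i$ of thin
unfoldings of $v_i$ achieves equality for all of them. This gives a rich realisation
$\N^0$ with $F^{\N^0}=F^0$. Call $\N$ \emph{faithful} if it is rich and agrees with $\N^0$
on whether $q_0$ is in the type of $*$. Choose a faithful $\N$ for which, writing
$F=F^{\N}$, the tuple
\begin{equation}\label{eq:measure}
\Bigl(\sum_{i\in I}|F_1(i)|,\ \dots,\ \sum_{i\in I}|F_m(i)|\Bigr)
\end{equation}
is lexicographically greatest.

\smallskip
\emph{Claim 1. For each position $i$ and each saturated unfolding $t$ of $v_i$, we have
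$[t]_{F\circ h_i}\subseteq F(i)$.}

Suppose that this fails for $i$. Put $f=F\circ h_i$, and let $t$ be a $\subseteq$-minimal
counterexample. Then $\alpha_f(t)\subseteq F(i)$. Since $\N$ is rich, $t$ is not thin. For
a pointed path system $\G,g_0$, form $\N'$ by adding the fragment of
Lemma~\ref{lem:switch} to $N_i$, disjointly, and adding its set $X$ to $X_i$. Write
$F'=F^{\N'}$. The operator $\Psi^{\N'}$ contains $\Psi^{\N}$ at every argument. Hence $\N'$
is rich, and
\begin{equation}\label{eq:grow}
F'_{<j}=F_{<j}\quad\text{implies}\quad F'_j\supseteq F_j .
\end{equation}

If $g_0$ is not derivable, then $[X]_f\subseteq F(i)$, so $\Psi^{\N'}(F)=F$. Thus
$F'_{<j}=F_{<j}$ also implies $F'_j\subseteq F_j$. By induction $F'=F$, and $\N'$ is
faithful by~\eqref{eq:root}.

If $g_0$ is derivable, then $[X]_f\not\subseteq F(i)$. So $\Psi^{\N'}(F)\neq F$, and
$F'\ne F$. By~\eqref{eq:grow}, the tuple~\eqref{eq:measure} is greater for $F'$ than for
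$F$. By the choice of $\N$, the realisation $\N'$ is not faithful.

So the presence of $q_0$ at $*$ in $\N'$ separates the derivable instances from the
others. Since $\N$ is a fixed finite structure, the map $\G,g_0\mapsto\N',*$ is a
first-order interpretation. The property is therefore hard, contrary to assumption.

\smallskip
\emph{Claim 2. $F(i)=\tp(v_i)$ for all $i$.}

Put $F^{\tp}(i)=\tp(v_i)$, and assume inductively that $F_{<j}=F^{\tp}_{<j}$. We have
$F^{\tp}\circ h_i=\tp$, so Observation~\ref{obs:agree} gives
$\Psi^{\N}(F^{\tp})\subseteq F^{\tp}$. As $F_j$ is a least fixed point,
$F_j\subseteq F^{\tp}_j$.

For the converse, fix $i$ and put $f=F\circ h_i$, so that $f_{<j}=\tp_{<j}$. Let
$t_0(w)=(w,\emptyset)$. Let $t_{d+1}(w)$ be the unfolding of $w$ whose members are all
saturated unfoldings of depth at most $d$ of successors of $w$. These unfoldings are
saturated, and $t_d(w')$ is a member of $t_{d+1}(w)$ whenever $wRw'$. By
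Observation~\ref{obs:agree} and induction on $d$, the set $[t_d(w)]_f$ contains the $d$th
stage, at $w$, of the iteration that produces $\tp_j$ from the empty assignment. For large
$d$, Claim~1 gives $\tp_j(v_i)\subseteq F(i)$.

\smallskip
By Claim~2 and~\eqref{eq:root}, the type of $*$ in $\N$ is $\tp(v)$. Since $\N$ is
faithful, the proposition follows from~\eqref{eq:root} applied to $\N^0$.
\end{proof}

\section{Characterisation theorem for $\PDL$}

It remains to find schemes whose values $\PDL$ can predict. The wiring of a scheme depends
on types, which we do not know to be definable. We therefore construct definable
assignments whose facts are justified before any such wiring is used.

\subsection{Supported assignments}

\emph{Terms} are generated from variables $x$ by
\[
e::=\Phi(x)\mid\Phi(e)\mid\text{if }\theta\text{ then }e\text{ else }e,
\]
where $\theta\in\PDL$. Given assignments $\bar f$ for its variables, a term has a value
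$e(\bar f)$, with case distinctions made separately at each world. Terms denote stratified
operators and are closed under substitution. By Lemma~\ref{lem:definable} they preserve
definability.

\begin{definition}[support]
Let $0\le j\le m$. A tuple $\bar f$ \emph{$j$-supports} $f$ via the term $e$ if, in all
finite structures,
\[
f=e(\bar f)_{\le j}\qquad\text{and}\qquad f_l=e(\bar f_{<l})_l\quad\text{for all }l\le j.
\]
Let $\D_j^0$ be the set of definable assignments with $f=f_{\le j}$. Let $\D_j^{k+1}$ be the
set of assignments that are $j$-supported by a tuple from $\D_j^k$.
\end{definition}

The second condition says that $e$ produces the facts of each stratum without receiving any
fact of that stratum. By induction, $\D_j^{k+1}\subseteq\D_j^k$.

\begin{lemma}\label{lem:support}
All the sets $\D_j^k$ are non-empty.
\end{lemma}

\begin{proof}
The empty assignment $0$-supports itself via $\Phi(x)$, which settles $j=0$. Assume the lemma
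for some $j<m$ and all $k$.

Membership in $\D_j^d$ is witnessed by a finite tree with all leaves at level $d$. Its nodes
$a$ carry assignments $f^a\in\D_j^0$, and the assignment at each inner node is $j$-supported
by those at its children. The \emph{height} of a node is its distance from the leaves. For
$r\ge1$ not exceeding the height of $a$, let $e_r^a$ be the term obtained by composing the
supporting terms through $r$ levels. Its variables correspond to the nodes $b$ that lie $r$
levels below $a$.

The tuple $(f^b)_b$ $j$-supports $f^a$ via $e_r^a$. The first condition is clear. For the
second, erase the strata from $l$ upwards in the arguments. The inner terms keep their values
below stratum $l$, so the outermost supporting term still produces all of $f^a_l$. By
monotonicity it produces no more.

Put $g_0^a=f^a$ and $g_r^a=e_r^a((f^b)_b)_{\le j+1}$. These assignments are definable, and they
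agree with $f^a$ up to stratum $j$. Moreover
\[
g_{r+s}^a=e_r^a\bigl((g_s^b)_b\bigr)_{\le j+1},
\]
so that $g_0^a\subseteq g_1^a\subseteq\cdots$ by monotonicity in stratum $j+1$.

Let $B_0=0$ and $B_{k+1}=(|Q|+2)(B_k+1)$. We show by induction on $k$ that for each node $a$
of height at least $B_k$ there is
\[
\hat f^a\in\D_{j+1}^k\quad\text{with}\quad f^a\subseteq\hat f^a\subseteq g^a_{B_k}.
\]
Since the tree can be taken arbitrarily high, this proves the lemma for $j+1$. For $k=0$ take
$f^a$.

For the step, let $a$ have height at least $B_{k+1}$, and put $B=B_k+1$. At each world $v$,
\[
g_B^a(v)\subseteq g_{2B}^a(v)\subseteq\dots\subseteq g^a_{(|Q|+2)B}(v)
\]
is a chain of $|Q|+2$ subsets of $Q$. So there is a least $r=r(v)$ among
$B,2B,\dots,(|Q|+1)B$ with $g_r^a(v)=g_{r+B}^a(v)$. Each condition $r(v)=r$ is expressible in
$\PDL$, so there is a term $e$ that acts at $v$ as $e^a_{r(v)}$. Its variables correspond to
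nodes $b$ of height at least $B_k$, for which the induction hypothesis supplies
$\hat f^b\in\D^k_{j+1}$. Put $\hat f^a=e((\hat f^b)_b)_{\le j+1}$. At a world $v$ with $r(v)=r$,
monotonicity gives
\[
g_r^a(v)\subseteq\hat f^a(v)\subseteq g^a_{r+B_k}(v)=g_r^a(v).
\]
This yields the required inclusions. Since $\hat f^b_{\le j}=f^b$, it also yields the support
condition for stratum $j+1$. For the lower strata that condition is inherited from the terms
$e_r^a$. Hence $\hat f^a\in\D_{j+1}^{k+1}$.
\end{proof}

\begin{proposition}\label{prop:scheme}
There is a definable assignment $f$ with the following property. For every finite $\M$ there
are a finite disjoint union $\M'$ with $\M$ as a summand, a scheme over $\M'$ with value $F$,
and a type-preserving map $h$, such that $F\circ h=f$ on $\M'$.
\end{proposition}

\begin{proof}
Let $P_k$ be the set of all pairs $(\tp(w),g(w))$, where $g\in\D_m^k$ and $w$ is a world of a
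finite structure. These sets are finite and decrease with $k$. Fix $k$ with $P_k=P_{k+1}$, and
use Lemma~\ref{lem:support} to choose $f\in\D_m^k$.

For each $\pi\in P_k$ choose a finite structure $\M_\pi$, a world $w_\pi$, and an assignment
$f^\pi\in\D_m^{k+1}$ with $\pi=(\tp(w_\pi),f^\pi(w_\pi))$. Let $f^\pi$ be $m$-supported via
$e_\pi$ by a tuple $\bar g^\pi=(g^{\pi,x})_x$ from $\D_m^k$. Let $\M'$ be the disjoint union
of $\M$ and the $\M_\pi$. Passing to $\M'$ changes neither types nor definable assignments.

The positions are the triples $(w,\pi,\Phi(e))$, where $w$ is a world of $\M'$, $\pi\in P_k$,
and $\Phi(e)$ is a subterm of $e_\pi$. Here $e$ may be a variable. The world attached to this
position is $w$. For each subterm or variable $e$ of $e_\pi$ we define a position
$\pos(w,\pi,e)$, and we put $\entry(\pi)=\pos(w_\pi,\pi,e_\pi)$:
\begin{itemize}
\item if $e$ begins with $\Phi$, then $\pos(w,\pi,e)=(w,\pi,e)$;
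\item if $e$ is a case distinction that selects $e'$ at $w$, then
$\pos(w,\pi,e)=\pos(w,\pi,e')$;
\item for a variable $x$, $\pos(w,\pi,x)=\entry\bigl(\tp(w),g^{\pi,x}(w)\bigr)$.
\end{itemize}
Variables occur only under $\Phi$, so the entries are determined by the first two clauses and
the definition is not circular. The map attached to the position $(v,\pi,\Phi(e))$ is
$w\mapsto\pos(w,\pi,e)$. It is type-preserving.

Define $F(w,\pi,e)=e(\bar g^\pi)(w)$. Then $F(\entry(\pi))$ is the second component of $\pi$.
It follows that $F(\pos(w,\pi,e))=e(\bar g^\pi)(w)$ for all subterms and variables $e$, and so
$F$ solves~\eqref{eq:scheme}.

Let $F^*$ be the canonical solution, and assume inductively that $F^*_{<j}=F_{<j}$. Then
$F^*_j\subseteq F_j$. For each $\pi$, let $\bar c^\pi$ be the tuple of assignments
$w\mapsto F^*(\pos(w,\pi,x))$, which agrees with $\bar g^\pi$ below stratum $j$. As $F^*$
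solves~\eqref{eq:scheme}, induction on subterms gives
\begin{equation}\label{eq:sub}
F^*(\pos(w,\pi,e))=e(\bar c^\pi)(w).
\end{equation}
By monotonicity and the support condition,
\[
F^*_j(\entry(\pi))=e_\pi(\bar c^\pi)_j(w_\pi)\supseteq e_\pi(\bar g^\pi_{<j})_j(w_\pi)
=f^\pi_j(w_\pi)=F_j(\entry(\pi)).
\]
Thus $F^*_j$ and $F_j$ agree at all entries. So $\bar c^\pi$ and $\bar g^\pi$ agree in stratum
$j$, and~\eqref{eq:sub} gives $F^*_j=F_j$. Hence $F$ is the value of the scheme. Finally, put
$h(w)=\entry(\tp(w),f(w))$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
By Lemma~\ref{lem:system}, $\phi$ is defined by a stratified system. Suppose that $\phi$ is not
hard, and take $f$ from Proposition~\ref{prop:scheme}. For a world $v$ of a finite structure
$\M$, Proposition~\ref{prop:upgrade}, applied over $\M'$, gives
\[
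\M,v\models\phi\iff q_0\in\delta\Bigl(\ell(v),\bigcup_{vRw}f(w)\Bigr).
\]
As $f$ is definable, a $\PDL$-formula expresses the right-hand side. By Fact~\ref{fact:fmp} it
is equivalent to $\phi$ over all structures. So (i) holds, and the standard translation
gives~(ii).

If $\phi$ is hard, then by Corollary~\ref{cor:hard} both (i) and (ii) fail, and $\phi$ is
$\mathsf{P}$-hard. It is in $\mathsf{P}$, because $\tp$ can be computed in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formulae of $\PDL$ are invariant under bisimulation. Conversely, let $\phi(x)\in\TCone$ be
invariant. By Observation~\ref{obs:wmso} and Fact~\ref{fact:cfvz} it is equivalent to a
sentence of $\muc$. That sentence satisfies condition~(ii) of Theorem~\ref{thm:dich}, and
hence condition~(i).
\end{proof}

\subsection{Consequences}

\begin{corollary}[several relations]\label{cor:multi}
Theorem~\ref{thm:main} also holds for structures with finitely many accessibility relations
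$(R_a)_{a\in\mathcal{A}}$.
\end{corollary}

\begin{proof}
Take new atoms $p_a$, and replace $R_axy$ in $\phi$ by
$\exists z\,(Rxz\wedge p_a(z)\wedge Rzy)$. The result is bisimulation invariant, and so
equivalent to some $\psi\in\PDL$. Encode $\M$ on $W\cup(\mathcal{A}\times W)$, with edges from
$v$ to $(a,w)$ when $vR_aw$ and from $(a,w)$ to $w$, and with label $\{p_a\}$ at $(a,w)$. Then
$\phi$ holds at $v$ in $\M$ just if $\psi$ holds at $v$ in the encoding.

The encoding consists of $|\mathcal{A}|+1$ copies of $W$. So formulae over it translate into
tuples of formulae over $\M$, and programs into matrices of programs. The matrix for $R$ has
entries $R_a$, $\top?$ and $\bot?$, and iteration is handled by Kleene's theorem.
\end{proof}

A formula $\phi(x,y)$ is \emph{safe for bisimulation} if every bisimulation also has the
back-and-forth property for the relation defined by $\phi$. Van Benthem showed that the safe
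first-order formulae are those given by programs without iteration~\cite{vB98}. We obtain the
counterpart with iteration.

\begin{corollary}[safety]
A formula $\phi(x,y)\in\TCone$ is safe for bisimulation if and only if it is equivalent to a
program of $\PDL$.
\end{corollary}

\begin{proof}
Programs are safe. Let $\phi$ be safe, and let $p$ be a new atom. Then
$\exists y\,(\phi(x,y)\wedge p(y))$ is invariant, and so equivalent to some $\psi\in\PDL$. Let
$\mathfrak{T}$ be the tree unfolding of $\M$ from $v$ in which every successor is copied
infinitely often. By safety, $\phi(v,w)$ holds in $\M$ if and only if, for some copy $w'$ of
$w$, the root of $\mathfrak{T}$ satisfies $\psi$ when $p$ is true at $w'$ alone.

The set of formulae from the Fischer--Ladner closure of $\psi$ that hold at a node is
determined by its label and the collection of such sets at its successors. Each node on the
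branch to $w'$ has copies of all its successors off that branch. Below those copies $p$ is
false, so their sets are described by $\PDL$-tests without $p$. Hence a finite automaton with
tests can guess and verify the sets along the branch. The corresponding program is equivalent
to~$\phi$.
\end{proof}

\begin{corollary}[decidability]
It is decidable whether a sentence of $\muc$ is equivalent to a formula of $\PDL$.
\end{corollary}

\begin{proof}
Equivalence in the $\mu$-calculus is decidable, so the positive instances can be enumerated.
The proof of Theorem~\ref{thm:dich} uses the absence of hardness only in Claim~1. So each
negative instance has a reduction $\G,g_0\mapsto\N',*$ of the form constructed there, and by
Corollary~\ref{cor:hard} no positive instance has one. Such a map is specified by finite data.
It suffices to decide whether given data yield a reduction.

The type of $*$ in $\N'$ can be computed from the function $f\mapsto[\Out(g_0)]_f$, where $f$
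ranges over all assignments on $W$. Pair this function with the bit that says whether $g_0$ is
derivable. There are finitely many possible pairs. Those that occur are generated from the
pairs for the empty set and for an axiom by two computable operations, corresponding to union
and to the application of a rule. So we can list them, and check whether the presence of $q_0$
at $*$ separates the two values of the bit.
\end{proof}

\section{Conclusion}

Van Benthem's correspondence survives the addition of iteration on both sides, for formulae and
for programs. In particular, parameters inside monadic transitive closures add nothing up to
bisimulation, since the standard translation of $\PDL$ does not use them. The argument needs only
two things from $\TCone$: that it is contained in $\WMSO$, and that it defines no hard property.
It therefore applies to every extension of $\PDL$ with these two features.

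Although the upgrading takes place among finite structures, the appeal to Fact~\ref{fact:cfvz}
requires invariance over all structures. This assumption cannot be dropped. Reachability of a
cycle is definable in $\TCone$ and is bisimulation invariant over finite structures. It is not
definable there in $\PDL$, as filtration of a long finite path shows. We leave open the problem
of describing the bisimulation-invariant fragment of $\TCone$ over finite structures.

\begin{thebibliography}{99}

\bibitem{vB83} J.~van Benthem, \emph{Modal Logic and Classical Logic}, Bibliopolis, 1983.

\bibitem{vB98} J.~van Benthem, Program constructions that are safe for bisimulation,
\emph{Studia Logica} 60 (1998).

\bibitem{Ca} F.~Carreiro, PDL is the bisimulation-invariant fragment of weak chain logic,
\emph{Proceedings of LICS}, 2015.

\bibitem{CaTR} F.~Carreiro, Characterization theorems for PDL and FO(TC), technical report,
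arXiv, 2015.

\bibitem{CFVZ} F.~Carreiro, A.~Facchini, Y.~Venema and F.~Zanasi, The power of the weak,
\emph{ACM Transactions on Computational Logic} 21 (2020).

\bibitem{tCS} B.~ten Cate and L.~Segoufin, Transitive closure logic, nested tree walking
automata, and XPath, \emph{Journal of the ACM} 57 (2010).

\bibitem{CO} I.~Ciardelli and M.~Otto, Inquisitive bisimulation, arXiv, 2018.

\bibitem{CDK} T.~Colcombet, A.~Doumane and D.~Kuperberg, Tree algebras and
bisimulation-invariant MSO on finite graphs, \emph{Proceedings of ICALP}, 2025;
arXiv:2407.12677.

\bibitem{EF} H.-D.~Ebbinghaus and J.~Flum, \emph{Finite Model Theory}, 2nd edition, Springer,
1999.

\bibitem{Go} L.~M.~Goldschlager, The monotone and planar circuit value problems are log space
complete for P, \emph{SIGACT News} 9 (1977).

\bibitem{HKT} D.~Harel, D.~Kozen and J.~Tiuryn, \emph{Dynamic Logic}, MIT Press, 2000.

\bibitem{Im} N.~Immerman, Number of quantifiers is better than number of tape cells,
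\emph{Journal of Computer and System Sciences} 22 (1981).

\bibitem{JW} D.~Janin and I.~Walukiewicz, On the expressive completeness of the propositional
mu-calculus with respect to monadic second order logic, \emph{Proceedings of CONCUR}, 1996.

\bibitem{Ko} D.~Kozen, A finite model theorem for the propositional $\mu$-calculus,
\emph{Studia Logica} 47 (1988).

\bibitem{LS} C.~Lutz and L.~Sabellek, Ontology-mediated querying with the description logic
$\mathcal{EL}$: trichotomy and linear Datalog rewritability, \emph{Proceedings of IJCAI}, 2017.

\bibitem{Otto} M.~Otto, Invariance and expressiveness: modal variations, arXiv:2611.26244, 2026.

\end{thebibliography}

\end{document}
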